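\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[The principal eigenvalue with large advection]{A short proof of the large advection limit of the principal eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1(\alpha)$ be the principal eigenvalue of
\[
-D\Delta\varphi-2\alpha\nabla m(x)\cdot\nabla\varphi+V(x)\varphi=\lambda\varphi\ \ \text{ in }\Omega
\]
under the Dirichlet condition, or under a Robin condition with a coefficient of arbitrary sign. We give a short, self-contained proof of the theorem of Peng and Zhang on the limit of $\lambda_1(\alpha)$ as $\alpha\to\infty$. The lower bound comes from one inequality, into which explicit vector fields are substituted at a single point. The proof also singles out certain borderline boundary points at which $\nabla m$ vanishes. Two examples show that the original statements can fail when such points are present, so that they have to be taken into account in the theorem.
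\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^N$ $(N\ge1)$ be a bounded smooth domain with outer unit normal $n$. Fix $D>0$, $m\in C^2(\overline\Omega)$, $V\in C(\overline\Omega)$ and $\beta\in C(\partial\Omega)$. This paper is about the principal eigenvalue $\lambda_1(\alpha)$ of
\begin{equation}\label{robin}
\left\{
\begin{aligned}
&-D\Delta\varphi-2\alpha\nabla m\cdot\nabla\varphi+V\varphi=\lambda\varphi&&\text{in }\Omega,\\
&\frac{\partial\varphi}{\partial n}+\beta\varphi=0&&\text{on }\partial\Omega
\end{aligned}
\right.
\end{equation}
for large $\alpha$. No sign is imposed on $\beta$. We also treat the Dirichlet condition $\varphi=0$ on $\partial\Omega$.

We begin with the earlier work. For divergence-free drifts, Berestycki, Hamel and Nadirashvili \cite{BHN} expressed the limit through the first integrals of the drift. For gradient drifts it is governed by the local maxima of $m$. We use the following terminology, exactly as it is given in \cite{PZ}, where it is taken from \cite{CL}.

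\begin{definition}\label{def}
(i) The \textbf{critical points} of $m$ are the zeros of $\nabla m$ in $\Omega$ and the critical points of the restriction $m_{\partial\Omega}$ of $m$ to $\partial\Omega$.

(ii) A critical point $x$ is \textbf{non-degenerate} if $\nabla m(x)=0$ and $\det D^2m(x)\ne0$, or if $\nabla m(x)\neq0$ and $\det D^2m_{\partial\Omega}(x)\ne0$.

(iii) A point $x\in\overline\Omega$ is a \textbf{local maximum} if $m\le m(x)$ near $x$, and $m<m(x)$ on $\overline\Omega\cap\partial B(x,r)$ for a sequence of radii $r\to0$. The set of local maxima is denoted by $\Sigma$.
\end{definition}

For $\beta=0$ and non-degenerate critical points, the formula $\lim\lambda_1(\alpha)=\min_\Sigma V$ goes back to Chen and Lou \cite{CL}. Their method is to locate the support of a limit measure of the weighted eigenfunctions. Peng and Zhou \cite{PZhou} studied degenerate $m$ on an interval. Peng and Zhang \cite{PZ} treated general $\beta$ in every dimension. Their proof imports five lemmas of \cite{CL} to discard six classes of points. It then adds estimates on hypersurfaces transported by flows, and a weighted trace inequality combined with partitions of unity.

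Among later papers, Liu, Lou and Zhou \cite{LLZ} use global super- and subsolutions for the planar Neumann problem with a general drift pointing inward on $\partial\Omega$. Xu and Zhang \cite{XZ} carry the method of \cite{CL} over to closed manifolds, and Guo, Lou and Zhang \cite{GLZ} study refined limiting profiles. Bai, Xu, Zhang and Zhou \cite{BXZZ} show that the limit need not exist when $m$ oscillates infinitely often.

Our aim is a short proof of the main results of \cite{PZ}, which are Theorems 1--4 there. The only fact we use without proof is the variational characterization of $\lambda_1(\alpha)$. The separate one-dimensional classification in \cite[Section 4]{PZ} is not considered.

\section{Statement of the main results}

As in \cite{PZ}, put
\[
\Sigma_1=\Sigma\cap\Omega,\quad
\Sigma_2=\{x\in\Sigma\cap\partial\Omega:\beta(x)=0\},\quad
\Sigma_3=\{x\in\Sigma\cap\partial\Omega:\beta(x)<0\},
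\]
and $\partial\Omega^-=\{x\in\partial\Omega:\beta(x)<0\}$. The two assumptions on $\beta$ also come from \cite{PZ}.

\vskip4pt
\noindent\textbf{(A1)}: Each point of $\Sigma_2$ has a neighborhood in $\partial\Omega$ on which $\beta=0$.

\vskip4pt
\noindent\textbf{(A2)}: There are a smooth vector field $\nu$ on $\overline\Omega$ and $\delta>0$ such that, within distance $\delta$ of $\partial\Omega^-$, we have $\nu\cdot\nabla m\le0$ in $\Omega$ and $\nu\cdot n\ge\delta$ on $\partial\Omega$.
\vskip4pt

Assumption (A2) is void if $\beta\ge0$. We need one more set, taken to be empty if $N=1$:
\[
\Sigma_0=\{x\in\partial\Omega:\ \beta(x)=0,\ \nabla m(x)=0,\ \text{the largest eigenvalue of }D^2m_{\partial\Omega}(x)\text{ is }0\}.
\]
With the convention $\inf\emptyset=\infty$, the main result is the following.

\begin{theorem}\label{general}
Suppose that {\rm(A1)} holds and that every critical point of $m$ is non-degenerate. The principal eigenvalue of \eqref{robin} has the following properties.

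{\rm(i)} If $\Sigma_3\ne\emptyset$, then $\lim_{\alpha\to\infty}\lambda_1(\alpha)=-\infty$.

{\rm(ii)} If {\rm(A2)} holds, then
\begin{equation}\label{bounds}
\inf_{\Sigma_0\cup\Sigma_1\cup\Sigma_2}V\le\liminf_{\alpha\to\infty}\lambda_1(\alpha)\le\limsup_{\alpha\to\infty}\lambda_1(\alpha)\le\inf_{\Sigma_1\cup\Sigma_2}V.
\end{equation}
In particular, when $\Sigma_0=\emptyset$,
\begin{equation}\label{limit}
\lim_{\alpha\to\infty}\lambda_1(\alpha)=
\begin{cases}
\min_{\Sigma_1\cup\Sigma_2}V&\text{if }\Sigma_1\cup\Sigma_2\ne\emptyset,\\
\infty&\text{if }\Sigma_1\cup\Sigma_2=\emptyset.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem 3 of \cite{PZ}, and for $\beta\ge0$ it is Theorem 1 there, with one correction. In \cite{PZ}, formula \eqref{limit} is asserted whether or not $\Sigma_0$ is empty. \emph{That assertion is false}: in Example \ref{ex1} all the hypotheses hold, the first inequality of \eqref{bounds} is an equality, and \eqref{limit} fails. The example has $\beta=0$, so the same correction applies to the theorem of \cite{CL} in the form quoted in \cite{PZ}.

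The set $\Sigma_0$ consists of degenerate critical points of $m_{\partial\Omega}$ which Definition \ref{def}(ii) does not rule out. It is empty if $m_{\partial\Omega}$ is a Morse function, and also if $\beta$ and $\nabla m$ have no common zero.
\end{remark}

The Dirichlet result, \cite[Theorem 2]{PZ}, needs no correction.

\begin{theorem}\label{dirichlet}
Suppose that every critical point of $m$ is non-degenerate. As $\alpha\to\infty$, the principal Dirichlet eigenvalue tends to $\min_{\Sigma_1}V$ if $\Sigma_1\neq\emptyset$, and to $\infty$ if $\Sigma_1=\emptyset$.
\end{theorem}

Degenerate critical points can be admitted under the next assumption.

\vskip4pt
\noindent\textbf{(A3)}: The critical points of $m$ are finite in number. Near each degenerate critical point $x_0\notin\Sigma$ there is a $C^1$ vector field $\xi$ such that
\[
\xi\cdot\nabla m\ge0\ \text{ in }\Omega,\qquad \xi\cdot n\le0\ \text{ on }\partial\Omega,
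\]
and either $\xi(x_0)\ne0$ or $\dv\xi(x_0)>0$.
\vskip4pt

Let $\Sigma_*=\{x\in\Sigma\cap\partial\Omega:\ \beta(x)\ne0,\ \nabla m(x)=0,\ \det D^2m(x)=0\}$.

\begin{theorem}\label{degenerate}
Suppose that {\rm(A1)} and {\rm(A3)} hold.

{\rm(i)} If $\Sigma_3\setminus\Sigma_*\ne\emptyset$, then $\lim_{\alpha\to\infty}\lambda_1(\alpha)=-\infty$.

{\rm(ii)} If {\rm(A2)} holds, then \eqref{bounds} holds with $\Sigma_0\cup\Sigma_*$ in place of $\Sigma_0$. In particular, \eqref{limit} holds when $\Sigma_0\cup\Sigma_*=\emptyset$.
\end{theorem}

\begin{remark}\label{rem}
(i) Theorem \ref{degenerate} corresponds to \cite[Theorem 4]{PZ}, which is stated without $\Sigma_0$ and $\Sigma_*$. Example \ref{ex2} shows that $\Sigma_*$ cannot be omitted from either part.

(ii) Our (A3) contains the five alternatives in assumption (A3) of \cite{PZ}. If $\xi$ is the field given there, take $\xi$ itself in cases (i)(b) and (ii)(b), and $-\xi$ in case (ii)(a). In cases (i)(a) and (ii)(c) take $h\xi$, where $h$ is a $C^1$ defining function of the surface $\Gamma$, positive on the side $D_1$; then $\dv(h\xi)(x_0)=\xi\cdot\nabla h(x_0)>0$. Here we read (ii)(c) as a condition on $\xi\cdot\nabla m$, which is how it is used in \cite{PZ}. In (ii)(b) we read $\xi\cdot\nabla m\ge0$; the printed opposite sign does not suffice, see the end of Example \ref{ex1}.
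\end{remark}

Let us describe the proof and its sources. The limit measure and the cut-off test function are those of \cite{CL,PZ}. We combine the standard localization identity (see \cite{Ag}) with a weighted form of the classical vector field bound of Protter \cite{Pr} and Hersch \cite{He}, which extends Barta's inequality \cite{Ba}. The new step is to evaluate the result at one isolated point $x_0$ of the support of the limit measure. This gives
\[
V(x_0)+\dv X(x_0)-|X(x_0)|^2\le\liminf_{\alpha\to\infty}\lambda_1(\alpha)
\]
for every field $X$ with $X\cdot\nabla m\ge0$ and $X\cdot n\le\beta$ near $x_0$. The choice $X=0$ is the desired lower bound, and other choices show what kind of point $x_0$ is. The fields need not be gradients and are never patched together. The two that we use at saddles are counterparts of the directional estimate in \cite{CL,XZ} and of the quadratic supersolutions in \cite{LLZ}.

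Section 3 contains the proofs of the three theorems. The examples are in Section 4 and are not used in the proofs.

\section{Proofs of Theorems \ref{general}--\ref{degenerate}}

Dividing the equation by $D$, we may take $D=1$. Then $\lambda_1(\alpha)$ is the minimum of
\[
Q_\alpha(u)=\int_\Omega\big(|\nabla u|^2+Vu^2\big)e^{2\alpha m}+\int_{\partial\Omega}\beta u^2e^{2\alpha m}
\]
over $u\in H^1(\Omega)$ with $\int_\Omega u^2e^{2\alpha m}=1$. For the Dirichlet problem, $H^1$ is replaced by $H_0^1$. Neighborhoods are relative to $\overline\Omega$, and $c,C$ are positive constants independent of $\alpha$. The function $d(x)=\operatorname{dist}(x,\partial\Omega)$ is smooth near $\partial\Omega$, and we extend $n$ there by $n=-\nabla d$.

\subsection{Two lemmas}
The first lemma supplies all the upper bounds.

\begin{lemma}\label{upper}
Let $x_0\in\Sigma$.

{\rm(a)} If $x_0\in\Omega$, or if $\beta=0$ near $x_0$, then $\limsup_{\alpha\to\infty}\lambda_1(\alpha)\le V(x_0)$.

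{\rm(b)} If $x_0\in\Sigma_3\setminus\Sigma_*$, then $\lambda_1(\alpha)\to-\infty$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$ and $m(0)=0$. Take a small radius $r$ as in Definition \ref{def}(iii). For some $r'\in(0,r)$ we have $m\le-c$ where $r'\le|x|\le r$. Choose $\chi\in C_c^\infty(B(0,r))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,r')$, and put
\[
I=\int_\Omega\chi^2e^{2\alpha m},\qquad J=\int_{\partial\Omega}\chi^2e^{2\alpha m}.
\]
Since $m\ge-c/2$ near $0$, we have $I\ge e^{-c\alpha}/C$, whereas $e^{2\alpha m}\le e^{-2c\alpha}=o(I)$ on $\supp\nabla\chi$. Hence
\[
\lambda_1(\alpha)\le\frac{Q_\alpha(\chi)}I\le o(1)+\sup_{\Omega\cap B(0,r)}V+\frac1I\int_{\partial\Omega}\beta\chi^2e^{2\alpha m}.
\]
In case (a) the last term vanishes for small $r$, and we let $\alpha\to\infty$ and then $r\to0$.

In case (b) the last term is at most $\beta(0)J/(2I)$ for small $r$, so it suffices to show that $J/I\to\infty$. If $\nabla m(0)\ne0$, let $p=\nabla m(0)/|\nabla m(0)|$. For small $r$,
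\[
J\ge\int_{\partial\Omega}(p\cdot n)\chi^2e^{2\alpha m}=\int_\Omega\big(2\alpha\chi^2\,p\cdot\nabla m+2\chi\,p\cdot\nabla\chi\big)e^{2\alpha m}\ge\big(\alpha|\nabla m(0)|-o(1)\big)I.
\]
If $\nabla m(0)=0$, the quadratic form $D^2m(0)$ is nonpositive on inward directions, hence on all directions. Being invertible, it is negative definite. Thus $-C|x|^2\le m\le-|x|^2/C$ on $\overline\Omega\cap B(0,r)$ for small $r$, which gives $I\le C\alpha^{-N/2}$ and $J\ge\alpha^{-(N-1)/2}/C$.
\end{proof}

For the lower bounds we may suppose that
\[
\ell:=\liminf_{\alpha\to\infty}\lambda_1(\alpha)<\infty,
\]
where $\ell=-\infty$ is allowed for the moment. Let $\varphi_\alpha$ be a normalized minimizer of $Q_\alpha$, so that $d\mu_\alpha=\varphi_\alpha^2e^{2\alpha m}dx$ is a probability measure on $\overline\Omega$. Fix a sequence $\alpha\to\infty$ along which $\lambda_1(\alpha)\to\ell$ and $\mu_\alpha$ converges weakly to a probability measure $\mu$. Put $S=\supp\mu\neq\emptyset$.

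Call a $C^1$ vector field $X$ on a relatively open set $U\subset\overline\Omega$ \emph{admissible} if $X\cdot n\le\beta$ on $U\cap\partial\Omega$, and write
\[
W_\alpha[X]=\dv X+2\alpha X\cdot\nabla m-|X|^2.
\]

\begin{lemma}\label{key}
{\rm(a)} If $X_\alpha$ are admissible on a fixed set $U$ and $\inf_UW_\alpha[X_\alpha]\to\infty$, then $S\cap U=\emptyset$.

{\rm(b)} Let $x_0$ be an isolated point of $S$. If $X$ is admissible and $X\cdot\nabla m\ge0$ on some neighborhood $U$ of $x_0$, then
\begin{equation}\label{point}
V(x_0)+\dv X(x_0)-|X(x_0)|^2\le\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be admissible on $U$, and let $u\in H^1(\Omega)$ have compact support in $U$. By the divergence theorem applied to $u^2e^{2\alpha m}X$,
\begin{equation}\label{square}
\begin{aligned}
Q_\alpha(u)&-\int_\Omega\big(V+W_\alpha[X]\big)u^2e^{2\alpha m}\\
&=\int_\Omega|\nabla u+uX|^2e^{2\alpha m}+\int_{\partial\Omega}(\beta-X\cdot n)u^2e^{2\alpha m}\ge0.
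\end{aligned}
\end{equation}
Let $\chi\in C_c^1(U)$. Testing the equation of $\varphi_\alpha$ with $\chi^2\varphi_\alpha$ gives
\[
Q_\alpha(\chi\varphi_\alpha)=\int\big(\lambda_1(\alpha)\chi^2+|\nabla\chi|^2\big)\,d\mu_\alpha.
\]
So \eqref{square} with $u=\chi\varphi_\alpha$ reads
\begin{equation}\label{master}
\int\chi^2\big(V+W_\alpha[X]-\lambda_1(\alpha)\big)\,d\mu_\alpha\le\int|\nabla\chi|^2\,d\mu_\alpha.
\end{equation}
In case (a), this forces $\int\chi^2d\mu=0$ for every $\chi\in C^1_c(U)$. In case (b), take $\chi=1$ near $x_0$ with $S\cap\supp\chi=\{x_0\}$, drop the term $2\alpha X\cdot\nabla m\geq0$, and pass to the limit. The right side of \eqref{master} tends to $0$, and $\chi^2\mu_\alpha$ converges weakly to a positive multiple of the Dirac mass at $x_0$. This gives \eqref{point}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Non-degeneracy gives $\Sigma_*=\emptyset$. So Lemma \ref{upper} and (A1) prove (i) and the last inequality in \eqref{bounds}. Assume (A2) and $\ell<\infty$. The rest of the theorem, including the fact that the minimum in \eqref{limit} is attained, follows once we find
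\begin{equation}\label{goal}
x_0\in\Sigma_0\cup\Sigma_1\cup\Sigma_2\quad\text{with}\quad V(x_0)\le\ell.
\end{equation}

\vskip4pt
\textbf{Step 1.} \emph{Choice of $x_0$.}
Let $x\in S$. By Lemma \ref{key}(a), no constant vector $p$ satisfies $p\cdot\nabla m(x)>0$ and, in case $x\in\partial\Omega$, also $p\cdot n(x)<\beta(x)$. This means that
\begin{equation}\label{first}
\nabla m(x)=0,\qquad\text{or}\qquad x\in\partial\Omega,\ \ \nabla m(x)=|\nabla m(x)|\,n(x),\ \ \beta(x)\le0.
\end{equation}
So $S$ consists of critical points. By non-degeneracy, $\nabla m$ has finitely many zeros, and every other critical point is isolated in the critical set. Therefore $S$ has an isolated point $x_0$. We take it as the origin.

\vskip4pt
\textbf{Step 2.} \emph{We have $\beta\ge0$ near $x_0$, and $V(x_0)\le\ell$.}
Suppose that $x_0\in\overline{\partial\Omega^-}$. Put $K=\max|\beta|/\delta$ and
\[
X=-(K+Md)\,\nu,\qquad M>0.
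\]
By (A2), $X$ is admissible and $X\cdot\nabla m\ge0$ near $x_0$. The vector $X(x_0)$ does not depend on $M$, while $\dv X(x_0)\ge M\delta-K\dv\nu(x_0)$. This contradicts \eqref{point} for large $M$. Hence $X=0$ is admissible near $x_0$, and \eqref{point} gives $V(x_0)\le\ell$.

We also record the following fact.
\begin{itemize}
\item[$(*)$] Let $\xi$ be a $C^1$ field near $x_0$ with $\xi(x_0)=0$ and $\xi\cdot\nabla m\ge0$. If $x_0\in\partial\Omega$ and $\beta(x_0)=0$, assume also that $\xi\cdot n\le0$ on $\partial\Omega$. Then $\dv\xi(x_0)\le0$.
\end{itemize}
Indeed, for each $M>0$ the field $M\xi$ is admissible on some neighborhood of $x_0$, so \eqref{point} gives $M\dv\xi(x_0)\le\ell-V(x_0)$.

\vskip4pt
\textbf{Step 3.} \emph{If $x_0\in\partial\Omega$ and $\beta(x_0)=0$, then $x_0\in\Sigma_0\cup\Sigma_2$.}
The derivative of $m$ along a field, tangency to $\partial\Omega$, and the divergence of a field at one of its zeros do not depend on coordinates. We may therefore apply $(*)$ in local coordinates $y=(y',y_N)$ in which $x_0=0$ and $\Omega=\{y_N>0\}$.

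Let $A=D^2_{y'}m(0)$. Taking $\xi=(p\cdot\nabla m)\,p$ in $(*)$, with a constant vector $p=(p',0)$, we get $Ap'\cdot p'\le0$ for all $p'$. If $A$ is singular, non-degeneracy forces $\nabla m(0)=0$, and $x_0\in\Sigma_0$. So let $A$ be negative definite.

If $\nabla m(0)\ne0$, then $\partial_{y_N}m(0)<0$ by \eqref{first}, and $x_0$ is a strict local maximum. If $\nabla m(0)=0$, a shear $y'\mapsto y'+y_Nv$ brings $D^2m(0)$ to the block form $\operatorname{diag}(A,\kappa)$, with $\kappa\ne0$. Were $\kappa>0$, the field $\xi=(-y',Ny_N)$ would be tangent to $\partial\Omega$ and satisfy
\[
\dv\xi=1,\qquad\xi\cdot\nabla m=-Ay'\cdot y'+N\kappa y_N^2+o(|y|^2)\ge0,
\]
contrary to $(*)$. So $\kappa<0$, and $x_0$ is again a strict local maximum.

\vskip4pt
\textbf{Step 4.} \emph{Otherwise $x_0\in\Sigma_1$.}
By Step 2, either $x_0\in\Omega$ or $\beta(x_0)>0$. Then $\nabla m(0)=0$ by \eqref{first}, and $(*)$ applies to $\xi=(p\cdot\nabla m)\,p$ for every $p\in\mathbb R^N$. Hence the invertible matrix $H=D^2m(0)$ is negative definite. If $x_0\in\Omega$, we are done.

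Suppose that $x_0\in\partial\Omega$ and $\beta(x_0)>0$. Put $p=-H^{-1}n(0)$. Then $p\cdot n(0)>0$ and
\[
p\cdot\nabla m(x)=-n(0)\cdot x+o(|x|)=d(x)+o(|x|).
\]
Fix $c>0$ with $p\cdot n\ge c$ and $-x\cdot\nabla m\ge c|x|^2$ near $0$. Next fix $\theta\in(0,1)$ so small that
\[
\gamma:=\inf_{t\ge0}\big[ce^{-t}+\theta(ct-2c-N)\big]>0.
\]
Let $U$ be a neighborhood of $0$ on which, in addition, $p\cdot\nabla m\ge-\theta c|x|/2$ and $\beta\ge\beta(0)/2$. With $s=\sqrt\alpha$ and $t=s|x|$, define
\[
Y_\alpha=e^{-sd}\,p-\frac{\theta sx}{\sqrt{1+t^2}}.
\]
Since $sd\le t$ and $t^2/\sqrt{1+t^2}\ge t-1$, we have on $U$
\[
\dv Y_\alpha\ge s\,(ce^{-t}-\theta N),\qquad
2\alpha Y_\alpha\cdot\nabla m\ge s\theta c\Big(\frac{2t^2}{\sqrt{1+t^2}}-t\Big)\ge s\theta c\,(t-2).
\]
Moreover $|Y_\alpha|\le|p|+1$. So, for a small fixed $\varepsilon>0$, the fields $\varepsilon Y_\alpha$ are admissible on $U$ and $W_\alpha[\varepsilon Y_\alpha]\ge\varepsilon\gamma\sqrt\alpha-C$. By Lemma \ref{key}(a), this contradicts $x_0\in S$. Thus \eqref{goal} holds. \qed

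\subsection{Proof of Theorem \ref{dirichlet}}
The Dirichlet eigenvalue is at least the eigenvalue of \eqref{robin} with $\beta\equiv1$. For this $\beta$, assumptions (A1) and (A2) are void and $\Sigma_0=\Sigma_2=\emptyset$, so \eqref{limit} gives the lower bound. For $x_0\in\Sigma_1$, the test function of Lemma \ref{upper}(a) lies in $H_0^1(\Omega)$, which gives the upper bound. \qed

\subsection{Proof of Theorem \ref{degenerate}}
Part (i) and the upper bound follow from Lemma \ref{upper}. Assume (A2) and $\ell<\infty$. The proofs of \eqref{first} and of Step 2 did not use non-degeneracy. Hence $S$ is finite, and any $x_0\in S$ satisfies $V(x_0)\le\ell$, with $\beta\ge0$ near $x_0$. It remains to show that $x_0\in\Sigma_0\cup\Sigma_*\cup\Sigma_1\cup\Sigma_2$.

If $x_0$ is non-degenerate, Steps 3 and 4 apply. If it is a degenerate local maximum outside $\Sigma_1\cup\Sigma_2$, then $\beta(x_0)>0$, and $x_0\in\Sigma_*$ by \eqref{first}. In the remaining case (A3) provides a field $\xi$, and $\xi(x_0)\ne0$ by $(*)$. Near $x_0$, the field
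\[
X=\big(1+M\,\xi(x_0)\cdot(x-x_0)\big)\,\xi
\]
is admissible and satisfies $X\cdot\nabla m\ge0$. Since $X(x_0)=\xi(x_0)$ and $\dv X(x_0)=\dv\xi(x_0)+M|\xi(x_0)|^2$, this contradicts \eqref{point} for large $M$. \qed

\section{Two examples}

Here we show that $\Sigma_0$ and $\Sigma_*$ cannot be left out of the theorems. Let $D=1$, $z=(x,y)\in\mathbb R^2$ and $r=|z|$. Fix a bounded smooth convex domain with
\[
\{y>0,\ r<3\}\subset\Omega\subset\{y>0\}.
\]
In each example we give a function $m_0\in C^2(\overline\Omega)$, smooth away from $0$, whose only critical point in $\{r\le2\}$ is $0$. We then put $m=m_0+\zeta(z)\,q\cdot z$, where $\zeta$ is smooth, $\zeta=0$ for $r\le1$, and $\zeta=1$ for $r\ge2$. For small $q\in\mathbb R^2$ no new critical point appears in $\{r\le2\}$. By Sard's theorem, we can choose such a $q$ for which $m$ and $m_{\partial\Omega}$ are Morse functions in $\{r>2\}$. Then $m$ has finitely many critical points, and all those other than $0$ are non-degenerate.

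The first construction adjusts $m$ on a sequence of shrinking scales, a device used in a different setting in \cite{BXZZ}.

\begin{example}\label{ex1}
Let $\beta=0$ and $V=r^2$. Define
\[
b_1=\tfrac14,\qquad a_k=\tfrac13b_k\exp(-b_k^{-3}),\qquad b_{k+1}=\tfrac14a_k,\qquad I_k=[3a_k,2b_k].
\]
Take a smooth $h\ge0$ on $\mathbb R$ whose zero set is $(-\infty,0]\cup\bigcup_kI_k$. Choose $\alpha_k\ge k/a_k$ so large that $\exp\big(-2\alpha_k\int_{2a_k}^{3a_k}h\big)\le a_k^2$. Then choose $0\le h_k\in C_c^\infty(a_k,3b_k)$, positive on $I_k$, so small that $\alpha_k\int h_k\le1$ and $G=h+\sum_kh_k$ is smooth. The even function $g(x)=\int_0^{|x|}G$ is smooth, all its derivatives vanish at $0$, and $g'(x)>0$ for $x>0$. Furthermore,
\begin{equation}\label{g}
e^{2\alpha_k(g(2a_k)-g(3a_k))}\le a_k^2,\qquad\alpha_k\big(g(2b_k)-g(3a_k)\big)\le1.
\end{equation}

Let
\[
m_0=g(x)-xy,\qquad\text{so that}\qquad\nabla m_0=(g'(x)-y,\,-x).
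\]
The only critical point in $\{r\le2\}$ is $0$. It is not a local maximum, and it is non-degenerate because $\nabla m(0)=0$ and $\det D^2m(0)=-1$. Thus all the hypotheses of Theorem \ref{general}(ii) hold, $\Sigma_0=\{0\}$, and the right side of \eqref{limit} is positive. We claim that nevertheless $\lambda_1(\alpha_k)\to0$.

Let $f_k$ be continuous, equal to $1$ on $[2a_k,b_k]$, equal to $0$ outside $[a_k,2b_k]$, and linear on the two remaining intervals. Let $\eta$ be smooth, with $\eta=1$ for $y\le1/4$ and $\eta=0$ for $y\ge1/2$. For $x\ge a_k$ we have $\alpha_kx\ge k$. So, uniformly in such $x$,
\[
\int_0^\infty\eta^2e^{-2\alpha_kxy}\,dy=\frac{1+o(1)}{2\alpha_kx},\qquad
\int_0^\infty\big((\eta')^2+y^2\eta^2\big)e^{-2\alpha_kxy}\,dy=\frac{o(1)}{2\alpha_kx}.
\]
Put $\rho_k(x)=x^{-1}e^{2\alpha_k(g(x)-g(3a_k))}$. The test function $f_k(x)\eta(y)$ gives
\[
0\le\lambda_1(\alpha_k)\le(1+o(1))\frac{\int(f_k')^2\rho_k}{\int f_k^2\rho_k}+4b_k^2+o(1).
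\]
By \eqref{g} and the monotonicity of $g$,
\[
\int(f_k')^2\rho_k\le(1+e^2b_k^{-2})\log2,\qquad\int f_k^2\rho_k\ge\int_{3a_k}^{b_k}\frac{dx}x=b_k^{-3}.
\]
This proves the claim. Hence $\liminf\lambda_1(\alpha)=V(0)<\min_\Sigma V$.

Finally, the smooth unit field $\xi$ in the direction of $(1,g'(x)/x)$ satisfies $\xi\cdot n\le0$ and $\xi\cdot\nabla m\le0$ near $0$. So these two inequalities do not prevent a point from determining the lower limit, as stated in Remark \ref{rem}(ii).
\end{example}

\begin{example}\label{ex2}
Let $V=0$, $\psi=x^3/r^2$, $\sigma=x^2/r^2$, and
\[
m_0=-y^{12}-\psi^4.
\]
The function $\psi^4=r^4\sigma^6$ is homogeneous of degree $4$, so $m_0$ is of class $C^3$. We have $m_0(x,0)=-x^4$ and
\[
-z\cdot\nabla m_0=12y^{12}+4r^4\sigma^6>0\qquad(z\ne0).
\]
For small $q$ we still have $z\cdot\nabla m<0$ on $\overline\Omega\setminus\{0\}$. Hence there is no interior critical point and, by convexity, $\Sigma=\{0\}$. Assumption (A3) holds, both in our form and in that of \cite{PZ}. For the two choices of $\beta$ below, (A1) is void and $\Sigma_*=\{0\}$.

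\vskip4pt
\emph{The case $\beta\equiv1$.} Here \cite[Theorem 4(iii)]{PZ} asserts that $\lambda_1(\alpha)\to\infty$. On the rectangle $|x|<\alpha^{-5/36}$, $\alpha^{-1/12}<y<2\alpha^{-1/12}$ we have $\psi^4\le x^{12}/y^8\le1/\alpha$, so $\alpha m\ge-C$ there for large $\alpha$. The rectangle has area $2\alpha^{-2/9}$. The constant test function therefore gives
\[
0\le\lambda_1(\alpha)\le\frac{\int_{\partial\Omega}e^{2\alpha m}}{\int_\Omega e^{2\alpha m}}\le C\,\frac{\alpha^{-1/4}}{\alpha^{-2/9}}\to0.
\]

\emph{The case $\beta=-\chi$,} where $\chi\in C_c^\infty(B(0,1/50))$, $0\le\chi\le1$ and $\chi(0)=1$. Here \cite[Theorem 4(i)]{PZ} asserts that $\lambda_1(\alpha)\to-\infty$. Consider
\[
X=\chi\,(-\psi_y,\psi_x)-z\qquad\text{on }\overline\Omega\setminus\{0\}.
\]
Both $X$ and $\dv X$ are bounded. We have $\psi_x=\sigma(3-2\sigma)$, which lies in $[0,3\sigma]$ and equals $1$ for $y=0$. By convexity, $X\cdot n=-\chi-z\cdot n\le\beta$ on $\partial\Omega\setminus\{0\}$. For $r\ge1/50$ we have $X\cdot\nabla m=-z\cdot\nabla m>0$, and for $r<1/50$,
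\[
X\cdot\nabla m\ge-36y^{11}\sigma+12y^{12}+4r^4\sigma^6\ge0.
\]
Indeed, $36y^{11}\sigma\le12y^{12}$ if $3\sigma\le y$, and otherwise $36y^{11}\sigma\le36\cdot3^5r^6\sigma^6\le4r^4\sigma^6$. Thus $W_\alpha[X]\ge-C$. As $X$ is bounded, removing a small half-disc around $0$ and letting it shrink shows that \eqref{square} holds for all $u\in C^1(\overline\Omega)$. By density, $\lambda_1(\alpha)\ge-C$ for all $\alpha>0$.
\end{example}

\end{document}
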